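# Turing waves for prescribed diffusivities in reaction-diffusion networked systems with finite propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when inertial times can create a Turing instability in a networked reaction-diffusion system whose kinetics and diffusion coefficients are given. For two species, we prove that a Turing wave can be created if and only if an explicit inequality holds, whatever the network. For many species the restriction generically disappears. With probability tending to one, a stable random Jacobian admits inertia-driven Turing waves on every network with a link and for all ratios of the diffusivities, even where no classical Turing instability exists. For any number of species, we characterise the kinetics with simple spectrum that are destabilised by equal diffusivities and almost equal inertial times. We also determine the sharp amount of inertia needed by linear kinetics without cross inhibition, answering a question of Carletti and Muolo. For the FitzHugh-Nagumo model we prove that a stable oscillating pattern emerges.

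## I. Introduction

Many chemical and biological systems organise themselves into spatial patterns. Turing showed that diffusion can produce them by destabilising a homogeneous equilibrium [1], and the same mechanism operates on networks [2]. It requires unequal diffusion coefficients, and almost equal ones work only for finely tuned kinetics [3]. Haas and Goldstein [4], using random Jacobians in the spirit of May [5], found numerically that this threshold becomes lower as the number of species grows from two to six. Baron and Galla [6] studied dispersal-induced instability in large random ecosystems.

Cattaneo's modification of Fick's law gives each species an inertial time. Diffusive instabilities of the resulting two-species equations were studied in [7,8]. Carletti and Muolo [9] brought the model to networks and derived Routh-Hurwitz inequalities involving the kinetics, the diffusivities and the inertial times together. They showed that these can hold with a fast activator, with equal diffusivities, or with two inhibitors. Ritchie, Krause and Van Gorder [10] added cross-diffusion and general friction, and separated stationary from wave instabilities. Directed networks were treated in [11]. All these works concern two species. With more species, instabilities have been obtained by designing the diffusion matrix or the kinetics [12,13].

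In this paper both the kinetics and the diffusivities are prescribed, and we ask whether some inertial times produce the instability. After presenting the model (Section II), we obtain the following results (Section III).

1. For two species we eliminate the inertial times and the network from the conditions of [9,10]. This gives the exact set of kinetics and diffusivities that admit Turing waves.
2. For a stable random system with many species, Turing waves are possible with high probability for all ratios of the diffusivities and all networks at once.
3. For any number of species, a Jacobian with simple spectrum can be destabilised by almost identical transport if and only if it has real eigenvalues and is not reciprocal.
4. For a class containing the stable linear kinetics without cross inhibition, we find the optimal bound on the inertial times that excludes instability. This settles the question left open in Appendix C of [9].

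Section IV applies the theory to the FitzHugh-Nagumo model. The longer proofs are in the Appendices.

## II. Reaction-diffusion systems with finite propagation and many species

In this section we fix the model and the terminology. Consider $m$ species on an undirected, unweighted network with $n$ nodes and negative semidefinite Laplace matrix $L$. Following [9], the concentrations $x^{(i)}\in\mathbb R^m$ in node $i$ obey

$$T\ddot x^{(i)}+\dot x^{(i)}=\mathbf f(x^{(i)})+D\sum_{k=1}^nL_{ik}x^{(k)},\tag{1}$$

where $T=\mathrm{diag}(\tau_j)$ and $D=\mathrm{diag}(D_j)$ contain the positive inertial times and diffusion coefficients. Let $J$ be the Jacobian of $\mathbf f$ at an equilibrium. The mode associated with an eigenvalue $s\ge0$ of $-L$ has as growth rates the roots of

$$\det P(\lambda,s)=0,\qquad P(\lambda,s)=\lambda^2T+\lambda I+sD-J.$$

Any network with at least one link has an eigenvalue $s\ge2$.

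A mode is *stable* if all its roots have negative real part, and *unstable* if one has positive real part. There is a *Turing instability at* $s$ if the homogeneous mode $0$ is stable and the mode $s$ is unstable. It is a *Turing wave* if some root with positive real part is not real. A matrix is *Hurwitz* if its eigenvalues have negative real part.

If $P(\lambda,s)x=0$ and $|x|=1$, then

$$\bar\tau\lambda^2+\lambda+s\bar D=x^*Jx,\qquad \bar\tau=x^*Tx,\quad\bar D=x^*Dx.\tag{2}$$

Thus homogeneous roots with $\Re\lambda\ge0$ satisfy $|\lambda|\le|\lambda||1+\bar\tau\lambda|\le\|J\|$. By compactness, if $J$ is Hurwitz, the homogeneous mode is stable for all sufficiently small inertial times.

## III. Turing instability for prescribed diffusivities

We begin with two species, where the answer is complete, and then let their number grow.

### A. Conditions for two species

Write $J=\begin{pmatrix}f_u&f_v\\ g_u&g_v\end{pmatrix}$ and define

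$$Q=-f_vg_u,\qquad Y=\frac{D_vf_u-D_ug_v}{D_u+D_v},\qquad M=\frac{D_u\tau_v-D_v\tau_u}{D_u+D_v},$$

$$w(s)=\frac{(D_u+D_v)s-\operatorname{tr}J}{\tau_u+\tau_v},\qquad h(w)=(Y-Mw)^2+w-Q.$$

The quantity $M$ vanishes exactly when the two velocities $\sqrt{D_j/\tau_j}$ coincide. For Hurwitz $J$, we show in Appendix A that there is a Turing wave at $s$ if and only if

$$h(w(0))>0>h(w(s)).\tag{3}$$

**Theorem 1.** *Let $J$ be Hurwitz and let $D_u,D_v,s>0$. There exist inertial times giving a Turing wave at $s$ if and only if*

$$0<-f_vg_u<\left(\frac{D_vf_u-D_ug_v}{D_u+D_v}\right)^2.\tag{4}$$

*In that case the admissible inertial times are exactly those with*

$$M\operatorname{sgn}Y>M_c:=\frac{|Y|+\sqrt{Y^2-Q}}{2Q}\tag{5}$$

*and $w(0)<w_-<w(s)<w_+$, where $w_\pm$ are the roots of $h$.*

*Proof.* The function $h$ is convex and $0<w(0)<w(s)$. Hence (3) forces $h(0)=Y^2-Q>0$. It also forces $Q>w(s)>0$.

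Conversely, assume (4). Exchanging the species if necessary, let $Y>\sqrt Q$. We have $f_u<\sqrt Q$, because $f_u>0$ implies $f_u^2<-f_ug_v<Q$ for Hurwitz $J$. Put $\theta=\tau_u/(\tau_u+\tau_v)$ and $\theta_0=D_u/(D_u+D_v)$. Then

$$y(s):=Y-Mw(s)=f_u-\theta\operatorname{tr}J-(\theta_0-\theta)(D_u+D_v)s.$$

As $\theta$ goes from $0$ to $\theta_0$, $y(0)$ increases from $f_u$ to $Y$, so it equals $\sqrt Q$ at some $\theta_1\in(0,\theta_0)$. At $\theta_1$ we have $y(s)<\sqrt Q$, while at $\theta_0$ we have $y(s)=Y$. Some $\theta\in(\theta_1,\theta_0)$ therefore gives $|y(s)|<\sqrt Q<y(0)$. With this $\theta$ and $\tau_u+\tau_v$ large, $w(0)$ and $w(s)$ are small and (3) holds.

Finally, $h$ has two distinct positive roots exactly when $2YM-1>2|M|\sqrt{Y^2-Q}$, which is (5). ∎

**Remark 1** (Equal diffusivities). For $D_u=D_v$ one has $4(Y^2-Q)=(\operatorname{tr}J)^2-4\det J$. Turing waves are then possible exactly for stable nodes with distinct eigenvalues and $f_vg_u<0$. A stable focus never admits them.

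### B. Conditions for an arbitrary number of species

For a set $S$ of species with complement $S'$, let $J_S$ and $J_{SS'}$ denote the corresponding blocks. The *subsystem* $S$ is the linear system with matrices $J_S,T_S,D_S$. Whenever the inverses exist, set

$$B_S(s)=J_S-sD_S+J_{SS'}(sD_{S'}-J_{S'})^{-1}J_{S'S},\qquad F_S=I+J_{SS'}J_{S'}^{-2}J_{S'S}.$$

These are the net interactions and the friction felt by $S$ when the other species adjust quickly. If $S'$ is empty, the terms involving it are omitted.

**Lemma 1.** *Fix $T_{S'}$ such that the homogeneous mode of the subsystem $S'$ is stable, and let $T_S=\tau\Theta$ with $\Theta$ positive and diagonal. Assume that $\Theta^{-1}B_S(0)$ has distinct negative eigenvalues $-\nu$, and that*

$$\frac{y^\top F_Sx}{y^\top\Theta x}>0$$

*for the real right and left null vectors $x,y$ of each $B_S(0)+\nu\Theta$. Then there is a Turing wave at $s$ for all large $\tau$ in either of the following cases:*

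*(a) $\Theta^{-1}B_S(s)$ has a non-real eigenvalue;*

*(b) the subsystem $S'$ has a Turing wave at $s$.*

The proof (Appendix B) is a weak-damping expansion, as in the theory of flutter [14]. The lemma gives two rules. The second resembles the Fisher-Fuller construction of stabilising diagonal matrices [15].

**Rule 1** (Reversal of a feedback). *Let $S=\{j,l\}$ and let $J_{S'}$ be Hurwitz. Suppose that $B=B_S(0)$ has negative diagonal, $F=F_S$ has positive diagonal, and*

$$0<B_{jl}B_{lj}<B_{jj}B_{ll},\qquad (F_{jl}B_{lj}+F_{lj}B_{jl})^2<4F_{jj}F_{ll}B_{jl}B_{lj}.\tag{6}$$

*If $B_S(s)$ has negative diagonal and its off-diagonal entries have negative product, then some inertial times give a Turing wave at $s$. Those of $S'$ can be taken arbitrarily small.*

*Proof.* Conjugate by $W=\mathrm{diag}(1,\sqrt{B_{lj}/B_{jl}})$. By (6), $W^{-1}BW$ is symmetric, irreducible and negative definite, and $W^{-1}FW$ has positive definite symmetric part. The assumptions of Lemma 1 thus hold for every $\Theta$, with $y=x$ in the new coordinates. Let $\Theta$ be minus the diagonal part of $B_S(s)$. Then $\Theta^{-1}B_S(s)$ has equal diagonal entries and a negative off-diagonal product, so its eigenvalues are not real. ∎

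**Rule 2** (Adding a species). *Let the subsystem $U$ have a Turing wave at $s$, and let $j\notin U$ satisfy*

$$J_{jj}-J_{jU}J_U^{-1}J_{Uj}<0<1+J_{jU}J_U^{-2}J_{Uj}.\tag{7}$$

*Then the subsystem $U\cup\{j\}$ has a Turing wave at $s$ for all large $\tau_j$.*

This is case (b) of Lemma 1 with $S=\{j\}$.

Three species already suffice to remove every restriction on the ratios of the diffusivities. Take $S=\{1,2\}$ and

$$J=\begin{pmatrix}-3&1&0\\-1&-3&2\\3&0&-3\end{pmatrix},\quad B_S(s)=\begin{pmatrix}-3-sD_1&1\\ \frac{3-sD_3}{3+sD_3}&-3-sD_2\end{pmatrix},\quad F_S=\begin{pmatrix}1&0\\ 2/3&1\end{pmatrix}.$$

Since $J+J^\top$ is negative definite, no diffusivities give a classical Turing instability. Rule 1 gives a Turing wave whenever $sD_3>3$.

We next ask when the species can have almost identical transport properties. Call $J$ *reciprocal* if $J_{jl}J_{lj}\ge0$ for all $j\ne l$, and

$$J_{j_1j_2}J_{j_2j_3}\cdots J_{j_kj_1}=J_{j_2j_1}J_{j_3j_2}\cdots J_{j_1j_k}$$

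for all distinct $j_1,\dots,j_k$ with $k\ge3$. For first-order reactions this is the cycle condition of detailed balance.

**Theorem 2.** *Let $J$ be Hurwitz with $m$ distinct eigenvalues. The following are equivalent.*

*(a) For every $\delta>0$ there are $T,D,s$ giving a Turing instability, with all ratios $D_j/D_l$ and $\tau_j/\tau_l$ smaller than $1+\delta$.*

*(b) The same holds with $D=I$, and the instability is a Turing wave.*

*(c) The eigenvalues of $J$ are real and $J$ is not reciprocal.*

The proof is in Appendix C.

### C. Generic kinetics with many species

We model a generic large system by May's ensemble [5],

$$J=-dI+G/\sqrt m,$$

where $G$ has independent standard Gaussian entries. The spectral radius of $G/\sqrt m$ is asymptotically at most $1$ [16]. Hence, for $d>1$, $J$ is Hurwitz with probability tending to one.

**Theorem 3.** *Let $d>1$.*

*(i) With probability at least $1-Ce^{-c\sqrt m}$, where $c,C>0$ depend only on $d$, the following holds. For every network with at least one link and every $D$ with $\max_jD_j\ge1/m$, there are inertial times giving a Turing wave on that network.*

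*(ii) Fix $k_0>0$. For each $m$, let $s$ and $D$ be non-random with $sD_j\ge k_0$ for all $j$. With probability tending to one, a Turing wave at $s$ can be obtained with all but two inertial times arbitrarily small.*

*(iii) If $d>\sqrt2$, then with probability tending to one the classical system $T=0$ has no Turing instability for any $D$ and any network.*

The proof is in Appendix D. For $d>\sqrt2$, finite propagation therefore raises the limiting probability that the kinetics admit a Turing instability from zero to one. Equal diffusivities are included.

### D. The smallest inertia for linear kinetic systems

In [9], stable linear kinetics with non-negative off-diagonal entries were shown to have no Turing instability when the inertial times are equal and either they are small or the diffusivities are large. The necessity of these assumptions was left open.

We treat a larger class. Let $\hat J$ be obtained from $J$ by replacing the off-diagonal entries with their absolute values, and call $J$ *quasi-dominant* if $\hat J$ is Hurwitz. We use three quantities.

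- The largest decay rate is $k_*=\max_j|J_{jj}|$.
- The largest cycle length is $\ell(J)$. Here a cycle consists of at least two distinct species and has non-zero product $J_{j_1j_2}\cdots J_{j_kj_1}$. Its length is counted twice if this product is negative.
- In each irreducible block of $\hat J$, let $p,r>0$ be the left and right Perron vectors and define the fluxes $\phi_{jk}=p_jJ_{jk}r_k$ for $j\ne k$. The flux asymmetry is
$$q(J)=\max\frac{|\phi_{jk}-\phi_{kj}|}{|\phi_{jk}|+|\phi_{kj}|}\in[0,1],$$
the maximum being taken over interacting pairs in a common block.

If there is no cycle, we set $\ell(J)=2$ and $q(J)=0$.

**Theorem 4.** *(i) If $J$ is quasi-dominant and*

$$2\,k_*\,q(J)^2\cos^2\!\big(\pi/\ell(J)\big)\,\max_j\tau_j\le1,\tag{8}$$

*then every mode is stable, for every $D$.*

*(ii) The bound is optimal for all $\ell\ge3$ and $q\in(0,1]$. If $2\kappa q^2\cos^2(\pi/\ell)>1$, there are a stable first-order reaction scheme with $\ell+1$ species, $\ell(J)=\ell$ and $q(J)\le q$, and a common inertial time $\tau\le\kappa/k_*$, such that for every $s>0$ some $D$ gives a Turing wave at $s$.*

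The proof is in Appendix E. In particular $2k_*\max_j\tau_j\le1$ always excludes instability in this class. Equality of the inertial times is thus unnecessary, while the restriction on their size cannot be dropped.

**Remark 2** (A three-species example). The reaction cycle $X_1\to X_2\to X_3\to X_1$ with degradation and

$$J=\begin{pmatrix}-1&0&4\\1&-4&0\\0&2&-7\end{pmatrix}$$

has eigenvalues $-5$ and $(-7\pm\sqrt{33})/2$. Its homogeneous mode is stable for every common $\tau$. For $sD=\mathrm{diag}(7,4,1)$, the matrix $J-sD$ has the eigenvalues $-9\pm i\sqrt3$, so by Eq. (E3) there is a Turing wave for all $\tau>3$. By Theorem 2, the same scheme also admits Turing waves with equal diffusivities.

## IV. The FitzHugh-Nagumo model

We now apply Theorem 1 to the kinetics simulated in [9],

$$f=\mu u-u^3-v,\qquad g=\gamma(u-\beta v),$$

with positive parameters satisfying $\mu<\gamma\beta$ and $\mu\beta<1$. At the origin $Q=\gamma>\mu^2$ and $Y=(D_v\mu+D_u\gamma\beta)/(D_u+D_v)$. Condition (4) becomes

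$$\frac{D_v}{D_u}<\frac{\gamma\beta-\sqrt\gamma}{\sqrt\gamma-\mu}.\tag{9}$$

For example, with $\gamma=4$, $\beta=2.5$, $\mu=0.18$ and $D_u=D_v$, Eq. (5) requires $\tau_v-\tau_u>2M_c\approx2.44$. The waves reported in [9] for these parameters have $\tau_v-\tau_u=4$.

Condition (9) also yields a pattern of the nonlinear system.

**Proposition 1.** *Assume (9). Let the network be connected, and let the smallest positive eigenvalue $s_2$ of $-L$ be simple. There are inertial times and $\sigma_c>0$ such that, for diffusivities $\sigma D$ with $\sigma$ slightly below $\sigma_c$, system (1) has a Turing wave and an orbitally asymptotically stable, spatially heterogeneous periodic solution.*

*Proof.* Neither $Y$ nor $M$ depends on $\sigma$. Fix $M>Y/Q$, so that $h(Y/M)<0$ and $w_+>Y/M$. Take $\tau_u+\tau_v$ so large that $w(0)<w_-$, and choose $\sigma_c$ so that $w(s_2)=w_+$.

By Appendix A, at $\sigma_c$ there is one simple pair of imaginary roots and all other roots have negative real part. Nearby, the real part of this pair is $-h$ times a smooth positive function. Since $h'(w_+)>0$, the pair crosses transversally into the right half-plane as $\sigma$ decreases.

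Let $\varphi$ be the unit eigenvector for $s_2$, and write the critical mode as $u_i=(A+\bar A)\varphi_i$. There are no quadratic terms. The resonant part of $-u_i^3$, projected on $\varphi$, is $-3|A|^2A\sum_i\varphi_i^4$. It acts as an increase of $a=s\sigma D_u-\mu$, so the cubic coefficient of the Hopf normal form is $3(\sum_i\varphi_i^4)\,\partial\lambda/\partial a$. By (A1),

$$\frac{\partial h}{\partial a}=\frac{1-2\tau_v(Y-Mw_+)}{\tau_u+\tau_v}>0.$$

The cubic coefficient therefore has negative real part, and the Hopf bifurcation is supercritical [17]. The orbit is heterogeneous because $\varphi$ is not constant. ∎

## V. Discussion

We have studied how far finite propagation enlarges the set of systems that admit a Turing instability. With two species the enlargement is exactly (4). With many random species it covers, with high probability, all ratios of the diffusivities and all networks. For quasi-dominant kinetics, it requires inertial times beyond the optimal bound (8).

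Theorems 2 and 3 are existence results. The inertial times they provide are large and are chosen according to $J$ and $D$; in Theorem 3(i) they are also widely separated. The constraint on the diffusivities is thus transferred to the inertial times. We have not found an analogue of (4) for every Jacobian with $m\ge3$, and only Proposition 1 addresses the final nonlinear pattern. It would also be interesting to treat directed networks [11], and the other ways of coupling reactions to a relaxing flux compared in [18].

## Appendix A: The Routh-Hurwitz criterion for two species

Put $a=sD_u-f_u$, $b=sD_v-g_v$, $\Sigma=\tau_u+\tau_v$ and $\Pi=\tau_u\tau_v$. Then $w=(a+b)/\Sigma>0$ and

$$\det P=\Pi\lambda^4+\Sigma\lambda^3+c\lambda^2+\Sigma w\lambda+e,\qquad c=1+\tau_ub+\tau_va,\quad e=ab+Q.$$

Let $c'=c-\Pi w=1+(\tau_u^2b+\tau_v^2a)/\Sigma$. Expanding, and using $(\tau_ub-\tau_va)/\Sigma=Y-Mw$, we get

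$$c'w-e=\Big(\frac{\tau_ub-\tau_va}{\Sigma}\Big)^2+\frac{a+b}{\Sigma}-Q=h(w).\tag{A1}$$

The first column of the Routh table is $(\Pi,\Sigma,c',\Sigma h/c',e)$. When its entries are non-zero, its sign changes count the roots in the right half-plane [19].

At $s=0$ we have $e>0$, so $h>0$ implies $c'>0$. The homogeneous mode is therefore stable if and only if $h(w(0))>0$. Assume this. Since $c'$ increases with $s$, we have $c'>0$ and $h+e>0$ for all $s\ge0$. There are three cases.

- If $h<0$, then $e>0$ and two roots have positive real part. They are not real, because all coefficients are positive.
- If $h=0$, then $e>0$ and $\det P=(\lambda^2+w)(\Pi\lambda^2+\Sigma\lambda+e/w)$. There is a simple imaginary pair, and the other roots have negative real part.
- If $h>0$, the mode is stable for $e>0$. By continuity it is not unstable for $e=0$. For $e<0$ exactly one root has positive real part, and it is real.

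This proves (3).

Two further facts were used in Section IV. First, $e$ is a convex function of $s\in\mathbb R$, and it equals $Q-Y^2$ at the negative value of $s$ where $a+b=0$. Under (4) it is negative there and positive at $s=0$, hence positive for all $s\ge0$. Second, Orlando's formula [19] reads $\Sigma^2h=\Pi^3\prod_{i<j}(\lambda_i+\lambda_j)$. Near $h=0$ it shows that the real part of the critical pair is $-h$ times a smooth positive function.

## Appendix B: The limit of large inertial times

We prove Lemma 1. Put $\varepsilon=\tau^{-1/2}$ and $\lambda=\varepsilon z$. Where $P_{S'}$ is invertible, $P$ is singular exactly when the Schur complement

$$z^2\Theta+\lambda I+sD_S-J_S-J_{SS'}P_{S'}(\lambda,s)^{-1}J_{S'S}\tag{B1}$$

is singular.

Suppose that the homogeneous mode has roots with $\Re\lambda\ge0$ along a sequence $\varepsilon\to0$. They lie in the compact half-disc $|\lambda|\le\|J\|$, $\Re\lambda\ge0$, on which $P_{S'}(\lambda,0)^{-1}$ is bounded. Hence $z$ is bounded, and (B1) equals

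$$z^2\Theta-B_S(0)+\varepsilon zF_S+O(\varepsilon^2).$$

Along a subsequence, $z$ tends to one of the simple roots $\pm i\sqrt\nu$ of the limiting determinant. The implicit function theorem gives

$$z=\pm i\sqrt\nu-\varepsilon\,\frac{y^\top F_Sx}{2y^\top\Theta x}+O(\varepsilon^2).$$

This has negative real part, a contradiction. The homogeneous mode is thus stable for large $\tau$.

In case (a), the determinant of (B1) tends locally uniformly in $z$ to $\det(z^2\Theta-B_S(s))$. In case (b), $\tau^{-|S|}\det P(\lambda,s)$ tends locally uniformly in $\lambda$ to $\lambda^{2|S|}\det\Theta\,\det P_{S'}(\lambda,s)$. In both cases the limit is a non-zero polynomial with a non-real root in the open right half-plane. This root persists by Rouché's theorem. ∎

## Appendix C: Almost identical transport

We use the following theorem of Al Ahmadieh [20], which builds on joint work with Vinzant. If $\det(J+Z)\neq0$ for all diagonal $Z$ whose entries have positive imaginary part, then, up to a permutation, $J$ is block triangular with diagonal blocks diagonally similar to Hermitian matrices. A real matrix of this form is reciprocal.

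**Lemma 2.** *$J+X$ has real spectrum for every real diagonal $X$ if and only if $J$ is reciprocal.*

*Proof.* Let $J$ be reciprocal. The symmetric matrix with the same diagonal and with off-diagonal entries $\operatorname{sgn}(J_{jl})\sqrt{J_{jl}J_{lj}}$ has the same cycle products as $J$. The two characteristic polynomials therefore agree after adding any $X$.

For the converse we use Gårding's standard argument for hyperbolic polynomials. Let $X,E$ be real diagonal matrices with $E$ positive. For $\omega>0$, the polynomial $\zeta\mapsto\det(J+X+\zeta E+i\omega I)$ has no real root. Its roots lie in the lower half-plane for large $\omega$, hence for all $\omega>0$. Letting $\omega\to0$ gives $\det(J+X+iE)\ne0$, and the quoted theorem applies. ∎

*Proof of Theorem 2.* Clearly (b) implies (a).

Assume (c). By Lemma 2, some $J+X$ has a non-real eigenvalue. Let $S$ contain all species, and take $D=I$ and $\Theta=I+X/s$. For large $s$, the matrix $\Theta$ is close to $I$. Hence $\Theta^{-1}J$ has distinct negative eigenvalues, and $y^\top x/y^\top\Theta x$ is close to $1$. Moreover

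$$\Theta^{-1}(J-sI)=\Theta^{-1}(J+X)-sI$$

has a non-real eigenvalue. Lemma 1 gives (b).

Assume (a), and take a sequence of such systems with $\delta\to0$. Rescaling $s$, we may assume $D\to I$. For each system, let $s_*>0$ be the infimum of the unstable values of $s$. At $s_*$ there is a root $i\omega$ that is a limit of roots with positive real part as $s$ decreases to $s_*$.

Eventually $D^{-1}J$ is Hurwitz, so $\omega\ne0$. Thus $J+\omega^2T-s_*D$ has the non-real eigenvalue $i\omega$, and $J$ is not reciprocal.

Suppose that some eigenvalue $\nu_k$ of $J$ is not real. Then $\tau=\min_j\tau_j$ stays bounded. Otherwise, along a subsequence, $\det P(z/\sqrt\tau,0)$ would tend to $\det(z^2I-J)$, which has a root with $\Re z>0$. By (2), $\omega$ and $s_*$ are bounded too.

Pass to a subsequence on which $(\tau,\omega,s_*)\to(\tau_0,\omega_0,s_0)$. Then $\det P$ converges, with its derivatives, to

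$$\prod_k(\tau_0\lambda^2+\lambda+s-\nu_k).$$

Exactly one factor vanishes at $(i\omega_0,s_0)$. So the root $i\omega$ is eventually simple, and $d\lambda/ds\to-1/(1+2i\tau_0\omega_0)$, which has negative real part. This contradicts the choice of $i\omega$. Hence (c) holds. ∎

## Appendix D: Existence of Turing waves for random kinetics

Here $c,C$ denote positive constants independent of $m$, and $m$ may be assumed large.

**A bound on inverses.** Let $U$ be a non-random set of species, and let $\Delta\ge dI$ be a non-random diagonal matrix indexed by $U$. We claim that

$$\mathbb P\Big(\sigma_{\min}(\Delta-G_U/\sqrt m)<\frac{(d-1)^2}{9d}\Big)\le Ce^{-cm}.\tag{D1}$$

Let $g,g'$ be independent $N(0,I/m)$ vectors in $\mathbb R^U$. For continuous $\psi$, with $x,y$ ranging over unit vectors, Gordon's min-max theorem [21] states that

$$\mathbb P\Big(\min_x\max_y\big[\psi(x,y)-y^\top G_Ux/\sqrt m\big]<t\Big)\le2\,\mathbb P\Big(\min_x\max_y\big[\psi(x,y)+g^\top y+g'^\top x\big]\le t\Big).$$

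Take $\psi=y^\top\Delta x$. The left min-max is $\sigma_{\min}$. We have

$$g'^\top x=(\Delta^{-1}g')^\top(\Delta x+g)-g'^\top\Delta^{-1}g.$$

When $|g|,|g'|\le d$, the right min-max is therefore at least

$$(1-|g'|/d)(d-|g|)-|g'^\top\Delta^{-1}g|.$$

Outside an event of probability $Ce^{-cm}$, both norms are at most $(d+1)/2$ and the last term is at most $(d-1)^2/(8d)$. This proves (D1).

**Proof of (i), first step: adding species.** Fix $U$ and $j\notin U$. Outside an event of probability $Ce^{-cm}$, we have $\|J_U^{-1}\|\le C$ and $|J_{Uj}|\le2$. The row $J_{jU}$ is independent of $J_U$ and $J_{Uj}$. Conditionally on them, both bilinear expressions in (7) are centred Gaussians of variance at most $C/m$. Thus (7) fails with probability at most $Ce^{-cm}$.

For each triple of species, add the remaining species in increasing order. This involves at most $m^4$ instances of (7), and all of them hold with probability at least $1-Ce^{-cm}$. On this event, Rule 2 extends a Turing wave of any three-species subsystem to the whole system, whatever $D$ and $s$.

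**Second step: finding a triple.** Fix a species $k$. Let $E_k$ be the set of $j\neq k$ with $G_{jk},G_{kj}\in[1,2]$. Outside an event of probability $Ce^{-cm}$, we have $|E_k|\ge cm$ and $-J_{jj}\in[d/2,2d]$ for all $j$. Condition on the diagonal of $G$ and on its $k$-th row and column, and put $\alpha=-J_{kk}$.

For $j<l$ in $E_k$, let $\pi_{lj}=J_{lk}J_{kj}\in[1/m,4/m]$. Call the pair *good* if

$$G_{jl}\in[1,2],\qquad \frac{\pi_{lj}}{\alpha+2/m}<-J_{lj}<\frac{\pi_{lj}}{\alpha+1/m}.$$

The second condition places $G_{lj}$ in a subinterval of $[-1,1]$ of length at least $cm^{-3/2}$. There are at least $cm^2$ pairs, and they are conditionally independent. A good pair therefore exists except with probability $e^{-c\sqrt m}$. By a union bound, every $k$ has a good pair with probability at least $1-Ce^{-c\sqrt m}$.

Now let $D$ and the network be given. Choose $k$ with $D_k\ge1/m$, an eigenvalue $s\ge2$, and a good pair $S=\{j,l\}$ for $k$. In the subsystem $\{j,l,k\}$,

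$$B_S(s)_{lj}=J_{lj}+\frac{\pi_{lj}}{\alpha+sD_k}<0,\qquad cm^{-2}\le B_S(0)_{lj}\le Cm^{-2}.$$

At both $0$ and $s$, the $(j,l)$ entry of $B_S$ lies between $m^{-1/2}$ and $3m^{-1/2}$, and the diagonal entries are at most $-d/4$. Also $F_S=I+O(1/m)$.

The first condition in (6) follows. In the second, the left side is $O(m^{-3})$ and the right side is at least $cm^{-5/2}$. Rule 1 gives a Turing wave of the triple, and the first step completes the proof.

**Proof of (ii).** Fix $N$ and split $U=\{1,\dots,2N\}$ into $N$ pairs. Let $V$ be the complement of $U$, and put $A=-J_V$ and $K=sD_V$. For distinct $j,l\in U$,

$$\sqrt m\,B_U(0)_{jl}=G_{jl}+G_{jV}u_l,\qquad\sqrt m\,B_U(s)_{jl}=G_{jl}+G_{jV}v_l,\tag{D2}$$

where $u_l=A^{-1}J_{Vl}$ and $v_l=(A+K)^{-1}J_{Vl}$.

With probability tending to one, $\|A\|\le d+3$, both inverses are bounded by (D1), and $1/2\le|J_{Vl}|\le2$. Since $J_{Vl}=(AK^{-1}A+A)(u_l-v_l)$, we then have

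$$|u_l|,|v_l|\le C,\qquad |u_l-v_l|\ge c.$$

Condition on the rows of $G$ indexed by $V$. The two variables in (D2) are jointly Gaussian. Their covariance matrix is bounded and has determinant at least $|u_l-v_l|^2$. Variables from different rows $j$ are independent.

For each pair $\{j,l\}$, consider the event that $\sqrt m\,B_U(s)_{lj}\in[-2,-1]$ and the other three variables (D2) of the pair lie in $[1,2]$. These events are conditionally independent, and each has probability at least $p_0=p_0(d,k_0)>0$.

All entries of $B_U(0)+dI$, $B_U(s)+dI+sD_U$ and $F_U-I$ are $O(m^{-1/2})$ in probability. Observe that $B_S(s)$ is the Schur complement of $J-sD-\lambda I$ at $\lambda=0$, and $-F_S$ is its $\lambda$-derivative at $\lambda=s=0$. Schur complements can be taken in stages. Eliminating the other $2N-2$ species of $U$ therefore changes the entries of $B$ by $O(1/m)$ and leaves $F=I+O(m^{-1/2})$, in probability.

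By [16], $J_{S'}$ is Hurwitz for all $N$ pairs $S$ with probability tending to one. Rule 1 thus applies to some pair, except with probability at most $(1-p_0)^N+o(1)$. Since $N$ is arbitrary, (ii) follows.

**Proof of (iii).** The largest eigenvalue of the Wigner matrix $(G+G^\top)/(2\sqrt m)$ tends to $\sqrt2$ in probability [22]. For $d>\sqrt2$, with probability tending to one, $J-sD$ thus has negative definite symmetric part for all $s\ge0$ and all $D$. ∎

## Appendix E: The sharp bound for linear kinetic systems

**Proof of Theorem 4(i).** We use a numerical range and a decomposition of fluxes into cycles, as in the sector and ellipse bounds for Markov generators [23,24]. For such generators, the spectral form of (E2) below follows by combining those two bounds.

The determinant factorises over irreducible blocks, and blocks of size one are stable. We may therefore take $J$ irreducible. Let $-\epsilon<0$ be the Perron eigenvalue of $\hat J$. The fluxes are balanced:

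$$\sum_{k\ne j}|\phi_{jk}|=\sum_{k\ne j}|\phi_{kj}|=(|J_{jj}|-\epsilon)p_jr_j.$$

Let $P(\lambda,s)x=0$. Write $x_j=r_j\xi_j$, normalised by $\sum_jp_jr_j|\xi_j|^2=1$, and let $\sigma_{jk}=\operatorname{sgn}J_{jk}$. Multiplying row $j$ by $p_j\bar\xi_j$ and summing gives

$$\tilde\tau\lambda^2+\lambda+s\tilde D+\epsilon+\mathcal R=i\mathcal I,\tag{E1}$$

where $\tilde\tau$ and $\tilde D$ are convex combinations of the $\tau_j$ and of the $D_j$, and

$$\mathcal R=\tfrac12\sum_{j\ne k}|\phi_{jk}|\,|\xi_j-\sigma_{jk}\xi_k|^2,\qquad\mathcal I=\sum_{j\ne k}|\phi_{jk}|\,\Im(\sigma_{jk}\bar\xi_j\xi_k).$$

By flux balance, $\mathcal N:=\tfrac12\sum_{j\ne k}|\phi_{jk}|(|\xi_j|^2+|\xi_k|^2)\le k_*$. With $q=q(J)$ and $\ell=\ell(J)$, we claim that

$$\mathcal I^2\le2q^2\cos^2(\pi/\ell)\,\mathcal R\,\mathcal N.\tag{E2}$$

Put $c_{jk}=\max(|\phi_{jk}|-|\phi_{kj}|,0)$ if $\phi_{jk}\phi_{kj}>0$, and $c_{jk}=|\phi_{jk}|$ otherwise. Replacing $|\phi|$ by $c$ leaves $\mathcal I$ unchanged, and turns $\mathcal R$ and $\mathcal N$ into quantities at most $q\mathcal R$ and $q\mathcal N$. The weights $c$ are balanced, so they are a non-negative combination of cycles with unit weights. By the Cauchy-Schwarz inequality, it suffices to prove (E2) with $q=1$ for one such cycle.

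Absorb the signs along the cycle into the $\xi_j$, going round twice if their product is negative. This gives a periodic sequence of period $\ell'\le\ell$. Let $\zeta_k$ be its discrete Fourier coefficients and $\vartheta_k=2\pi k/\ell'$. Up to a common positive factor,

$$\mathcal I=\sum_k\sin\vartheta_k\,|\zeta_k|^2,\qquad\mathcal R=\sum_k(1-\cos\vartheta_k)|\zeta_k|^2,\qquad\mathcal N=\sum_k|\zeta_k|^2.$$

For every $k$ we have $\sin^2\vartheta_k\le2\cos^2(\pi/\ell)(1-\cos\vartheta_k)$. A second use of Cauchy-Schwarz proves (E2).

Suppose now that $\lambda=\eta+i\omega$ with $\eta\ge0$. The imaginary part of (E1) gives $|\omega|\le|\mathcal I|$, and the real part gives $\tilde\tau\omega^2>\mathcal R$. Hence $\mathcal R<\tilde\tau\mathcal I^2$. But (E2) and (8) give $\tilde\tau\mathcal I^2\le\mathcal R$, a contradiction. ∎

**Proof of Theorem 4(ii).** For a common inertial time, the roots solve $\tau\lambda^2+\lambda=\nu$, with $\nu$ an eigenvalue of $J-sD$. For a Hurwitz matrix $A$, define

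$$\chi(A)=\max_{\nu\in\operatorname{spec}A}\frac{(\Im\nu)^2}{-\Re\nu}.$$

Solving the quadratic, as in [9], shows that for Hurwitz $J-sD$

$$\text{the mode is stable if }\tau\chi(J-sD)<1,\text{ and has a growing non-real root if }\tau\chi(J-sD)>1.\tag{E3}$$

Choose $q'\in(0,q)$ with $2\kappa q'^2\cos^2(\pi/\ell)>1$. Let $J_0$ describe a ring of $\ell$ species with diagonal entries $-1$ and with forward and backward rates $\rho(1\pm q')/2$, where $0<\rho<1$. Its eigenvalues are simple:

$$\nu_k=-1+\rho\cos\vartheta_k+i\rho q'\sin\vartheta_k,\qquad\vartheta_k=2\pi k/\ell.$$

For $k\not\equiv0$, the ratio $(\Im\nu_k)^2/(-\Re\nu_k)$ tends to $q'^2(1+\cos\vartheta_k)$ as $\rho\to1$. Fix $\rho$ so close to $1$ that $\kappa\chi(J_0)>1$ and the maximum defining $\chi(J_0)$ is attained only at $k=\pm1$.

Add a species $0$ with $J_{00}=-b$ and $J_{01}=J_{10}=\sqrt\delta$, where $1-\rho<b<\min(1,-\Re\nu_1)$. For small $\delta>0$, the resulting $J$ has non-negative off-diagonal entries and negative column sums. It is therefore a stable first-order scheme, with $k_*=1$ and $\ell(J)=\ell$.

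The new link carries no net flux, by flux balance at species $0$. Since $b>1-\rho$, the Perron vectors tend to those of the ring as $\delta\to0$. Hence $q(J)\to q'<q$.

The eigenvalue $\nu_1$ moves to

$$\nu_1+\frac{\delta}{\ell(\nu_1+b)}+O(\delta^2).$$

Since $\Re(\nu_1+b)<0<\Im\nu_1$, both its real and its imaginary part decrease. Thus $\chi(J)<\chi(J_0)$ for small $\delta$, and we can choose $\tau\le\kappa$ with

$$\tau\chi(J)<1<\tau\chi(J_0).$$

The homogeneous mode is then stable. Finally, as in the unstable-subsystem mechanism of [12], let $D_0\to\infty$ and $D_j\to0$ for $j\ne0$. Then $\ell$ eigenvalues of $J-sD$ tend to those of $J_0$, and (E3) gives a Turing wave at $s$. ∎

## References

1. A. M. Turing, Phil. Trans. R. Soc. B **237**, 37 (1952).
2. H. Nakao and A. S. Mikhailov, Nat. Phys. **6**, 544 (2010).
3. J. E. Pearson and W. Horsthemke, J. Chem. Phys. **90**, 1588 (1989).
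4. P. A. Haas and R. E. Goldstein, *Turing's diffusive threshold in random reaction-diffusion systems*, arXiv:2011.04614.
5. R. M. May, Nature **238**, 413 (1972).
6. J. W. Baron and T. Galla, Nat. Commun. **11**, 6032 (2020).
7. E. P. Zemskov and W. Horsthemke, Phys. Rev. E **93**, 032211 (2016).
8. C. Currò and G. Valenti, *Patterns formation in hyperbolic reaction-diffusion models with cross-diffusion*, arXiv:1904.00096.
9. T. Carletti and R. Muolo, *Finite propagation enhances Turing patterns in reaction-diffusion networked systems*, arXiv:2104.04319.
10. J. S. Ritchie, A. L. Krause and R. A. Van Gorder, Ann. Phys. **444**, 169033 (2022); arXiv:2204.13820.
11. R. Muolo, A. Hastir and H. Nakao, arXiv:2404.16252.
12. E. Villar-Sepúlveda and A. R. Champneys, J. Math. Biol. **86**, 39 (2023).
13. E. Villar-Sepúlveda, A. R. Champneys and A. L. Krause, *Designing reaction-cross-diffusion systems with Turing and wave instabilities*, arXiv:2409.06860.
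14. O. N. Kirillov, *Nonconservative Stability Problems of Modern Physics* (De Gruyter, 2013).
15. M. E. Fisher and A. T. Fuller, Proc. Cambridge Philos. Soc. **54**, 417 (1958).
16. S. Geman, Ann. Probab. **14**, 1318 (1986).
17. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004).
18. V. Méndez, D. Campos and W. Horsthemke, Phys. Rev. E **90**, 042114 (2014).
19. F. R. Gantmacher, *The Theory of Matrices*, Vol. 2 (Chelsea, 1959), Chap. XV.
20. A. Al Ahmadieh, *The fiber of the principal minor map*, arXiv:2309.00806.
21. C. Thrampoulidis, S. Oymak and B. Hassibi, *The Gaussian min-max theorem in the presence of convexity*, arXiv:1408.4837.
22. G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010).
23. N. Ohga, S. Ito and A. Kolchinsky, Phys. Rev. Lett. **131**, 077101 (2023).
24. G.-H. Xu, A. Kolchinsky, J.-C. Delvenne and S. Ito, *Thermodynamic geometric constraint on the spectrum of Markov rate matrices*, arXiv:2507.08938.
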